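\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Degeneration of finitely generated modules is transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that degeneration of finitely generated modules, in the sense of
Yoshino, is transitive over every ring, with a sharp bound for the order of
the composite degeneration. We also show that Riedtmann's relation, in which
no nilpotency is required, is transitive for algebras which are finite over a
commutative ring, but not for arbitrary rings. Zwara's transitivity theorem
for modules of finite length is a special case.
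\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite-dimensional algebra over an algebraically closed field.
A $d$-dimensional $R$-module $M$ degenerates to a module $N$ if the orbit of
$N$ in the variety of $d$-dimensional modules lies in the closure of the
orbit of $M$. This relation is evidently transitive. By theorems of Riedtmann
\cite{Ri} and Zwara \cite{Z2}, it holds exactly when there is an exact
sequence
\begin{equation}
\label{e:ried}
0\longrightarrow Z\xrightarrow{\ \binom{\phi}{\psi}\ } M\oplus Z
\longrightarrow N\longrightarrow 0
\end{equation}
with $Z$ finite-dimensional. One would like to use degenerations for larger
modules too, for example Cohen-Macaulay modules over a local ring of positive
dimension. There is then no variety of modules, but the sequence
(\ref{e:ried}) still makes sense.

So let $R$ be any ring, and let $M$ and $N$ be finitely generated
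$R$-modules. We call an exact sequence (\ref{e:ried}) with $Z$ finitely
generated a \emph{Riedtmann sequence} from $M$ to $N$, and we call $(Z,\psi)$
its \emph{auxiliary pair}. We write $M\preceq N$ if such a sequence exists.
We say that $M$ \emph{degenerates} to $N$ if there is one with $\psi$
nilpotent, and that it does so \emph{with order at most $a$} if one can take
$\psi^a=0$.

The terminology comes from a theorem of Yoshino \cite{Y}. Suppose that $R$ is
a noetherian algebra over a field $k$. Then $M$ degenerates to $N$ if and
only if there are a discrete valuation $k$-algebra $V$, with uniformizer $t$
and residue field $k$, and a finitely generated $R\otimes_kV$-module $Q$,
flat over $V$, such that
\[
Q/tQ\cong N \quad\text{and}\quad Q[1/t]\cong M\otimes_k V[1/t].
\]

Neither description shows that degeneration is transitive, and this has
remained an open question. Zwara \cite{Z1} proved it for modules of finite
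length, and Jensen, Su and Zimmermann \cite{JSZ} proved an analogue in
triangulated categories with artinian endomorphism rings. The general
question is the subject of a paper of Takahashi \cite{T}, who obtained a weak
form of transitivity involving direct sums of several copies of the modules.
Our main result answers it.

\begin{Thm}
\label{th:trans}
Let $L$, $M$ and $N$ be finitely generated modules over a ring $R$. If $L$
degenerates to $M$ with order at most $a$, and $M$ degenerates to $N$ with
order at most $b$, then $L$ degenerates to $N$ with order at most
$(a+1)(b+1)-1$.
\end{Thm}

The difficulty in composing two Riedtmann sequences, with auxiliary modules
$Y$ and $Z$, is that the map $Z\to M$ in the second need not lift along the
epimorphism $L\oplus Y\to M$ in the first. We get round this by regarding the
sequences as families of modules over a line. The second family is a
modification of the constant family with fibre $M$, and the modification
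involves only a finite part of the line. After a base change, the first
family becomes constant on that part, and so it can be modified in the same
way. Base change and modification are classical tools in the study of
families, see for example Langton \cite{La}.

The argument needs much less than nilpotency, and gives the following result.

\begin{Thm}
\label{th:comp}
Let $R$ be an algebra over a commutative ring $S$. Suppose given Riedtmann
sequences from $L$ to $M$ and from $M$ to $N$, with auxiliary pairs
$(Y,\chi)$ and $(Z,\psi)$ respectively. Suppose that $f(\psi)=0$, where
$f\in S[t]$ is monic of degree $b$. Then there is a Riedtmann sequence from
$L$ to $N$ whose auxiliary pair $(W,\omega)$ has an $\omega$-stable submodule
$W'$ with the following properties.
\begin{itemize}
\item[(i)] There is an isomorphism $W'\cong Y^{b+1}$ under which
$\omega f(\omega)$ acts as $\chi$ on each summand.
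\item[(ii)] There is an isomorphism $W/W'\cong Z$ under which $\omega$ acts
as $\psi$.
\end{itemize}
\end{Thm}

This has a consequence for the relation $\preceq$, which is in general
strictly weaker than degeneration. For instance $0\preceq R/Rx$ for any
central non-zero-divisor $x$.

\begin{Cor}
\label{co:order}
Let $R$ be an algebra over a commutative ring $S$, finitely generated as an
$S$-module. Then $\preceq$ is transitive. If $S$ is noetherian and local,
then degeneration and $\preceq$ are both partial orders on the set of
isomorphism classes of finitely generated $R$-modules.
\end{Cor}

Our last result shows that the bound in Theorem \ref{th:trans} cannot be
improved, and that the polynomial $f$ cannot be dispensed with in Theorem
\ref{th:comp}.

\begin{Thm}
\label{th:sharp}
Let $k$ be a field.
\begin{itemize}
\item[(i)] For all $a,b\ge 0$ there are finite-dimensional $k[x]$-modules
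$L$, $M$, $N$ satisfying the hypotheses of Theorem \ref{th:trans}, such that
$L$ degenerates to $N$ with order at most $c$ only if $c\ge (a+1)(b+1)-1$.
\item[(ii)] There is a $k$-algebra with cyclic modules $L$, $M$, $N$ such
that $L\preceq M$ and $M\preceq N$, but $L\not\preceq N$.
\end{itemize}
\end{Thm}

All rings are associative with unit, modules are left modules, and maps are
composed from right to left. In Sections 2--4 we fix a commutative ring $S$
and an $S$-algebra $R$. The variable $t$ is central, and
$M[t]=M\otimes_S S[t]$. An $R[t]$-module is the same thing as an $R$-module
with an endomorphism, and we regard auxiliary pairs as $R[t]$-modules. After
two preparatory sections we prove Theorem \ref{th:comp}, and then the other
results in the order stated.

\section{Families over a line}

The following translation between sequences and families is essentially that
used by Zwara \cite{Z2} and Yoshino \cite{Y}. We need it without any
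hypothesis on $\psi$, so we give the proof.

\begin{Lem}
\label{l:family}
Let $M$ and $N$ be $R$-modules, and let $Z$ be an $R[t]$-module on which $t$
acts as $\psi$. The following are equivalent.
\begin{itemize}
\item[(i)] There is an exact sequence {\rm (\ref{e:ried})}, for some
$R$-linear map $\phi:Z\to M$.
\item[(ii)] There is an exact sequence of $R[t]$-modules
\[
0\longrightarrow M[t]\longrightarrow Q\longrightarrow Z\longrightarrow 0
\]
which splits over $R$, such that $t$ acts injectively on $Q$ and
$Q/tQ\cong N$.
\end{itemize}
\end{Lem}

\begin{proof}
Assume (i). Form $Z[t]$ from the underlying $R$-module of $Z$, and extend
$\phi$ and $\psi$ to $R[t]$-linear maps. There is an exact sequence of
$R[t]$-modules
\[
0\longrightarrow Z[t]\xrightarrow{\ \psi-t\ } Z[t]\longrightarrow Z
\longrightarrow 0,
\]
where the last map sends $\sum z_it^i$ to $\sum\psi^i(z_i)$. Define $Q$ by
the exact sequence
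\begin{equation}
\label{e:defq}
0\longrightarrow Z[t]\xrightarrow{\ \binom{\phi}{\psi-t}\ }
M[t]\oplus Z[t]\longrightarrow Q\longrightarrow 0 .
\end{equation}
Since $\psi-t$ is injective, $M[t]$ embeds in $Q$, and the quotient is $Z$.
The constant polynomials in $Z[t]$ give an $R$-linear section of $Q\to Z$.
The snake lemma, applied to multiplication by $t$ on (\ref{e:defq}), gives an
exact sequence
\[
0\longrightarrow \{q\in Q\mid tq=0\}\longrightarrow Z
\xrightarrow{\ \binom{\phi}{\psi}\ } M\oplus Z\longrightarrow Q/tQ
\longrightarrow 0 .
\]
Comparing with (\ref{e:ried}), we see that $t$ acts injectively on $Q$ and
that $Q/tQ\cong N$.

Now assume (ii), and let $X=Q/tM[t]$. The exact sequence
\[
0\longrightarrow M\longrightarrow X\longrightarrow Z\longrightarrow 0
\]
splits over $R$, since $Q\to Z$ has a section. As $t$ acts injectively on
$Q$, multiplication by $t$ induces an injective map $Z=Q/M[t]\to X$. Its
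cokernel is $Q/tQ\cong N$, and its composition with $X\to Z$ is $\psi$.
Identifying $X$ with $M\oplus Z$ gives (i).
\end{proof}

\section{Modifications}

Let $f\in S[t]$. We think of an $R[t]$-module $Q$ which has a submodule $P$
with $fQ\subseteq P$ as a modification of $P$ along $f=0$. The next lemma
says that the fibres at $t=0$ which can be obtained in this way depend only
on $P/tfP$.

\begin{Lem}
\label{l:modify}
Let $P$ and $P'$ be $R[t]$-modules on which $tf$ acts injectively, and
suppose that $P'/tfP'\cong P/tfP$ as $R[t]$-modules. Let
\[
0\longrightarrow P'\longrightarrow Q'\longrightarrow Z\longrightarrow 0
\]
be an exact sequence of $R[t]$-modules such that $fZ=0$ and $t$ acts
injectively on $Q'$. Then there is an exact sequence of $R[t]$-modules
\[
0\longrightarrow P\longrightarrow Q\longrightarrow Z\longrightarrow 0
\]
such that $t$ acts injectively on $Q$ and $Q/tQ\cong Q'/tQ'$.
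\end{Lem}

\begin{proof}
Note that both $t$ and $f$ act injectively on $P$ and $P'$. We regard $P'$ as
a submodule of $Q'$, so that $Z=Q'/P'$ and $fQ'\subseteq P'$. There is an
$R[t]$-linear map
\[
h':Z\longrightarrow P'/fP',\qquad q+P'\longmapsto fq+fP' .
\]
We claim that $q\mapsto (fq,\,q+P')$ is an isomorphism
\begin{equation}
\label{e:pullback}
Q'\cong\{(p,z)\in P'\oplus Z\mid p+fP'=h'(z)\}.
\end{equation}
An element of its kernel lies in $P'$ and is killed by $f$, so it is zero.
Given $(p,z)$ in the right hand side, choose $q\in Q'$ with image $z$. Then
$p-fq=fp_0$ for some $p_0\in P'$, and $q+p_0$ is sent to $(p,z)$. This proves
the claim. From now on we identify $Q'$ with the right hand side of
(\ref{e:pullback}).

Let $\theta:P'/tfP'\to P/tfP$ be an isomorphism. It induces an isomorphism
$\overline\theta:P'/fP'\to P/fP$. Put $h=\overline\theta h'$, and define
\[
Q=\{(p,z)\in P\oplus Z\mid p+fP=h(z)\}.
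\]
The projection $Q\to Z$ is onto, and its kernel $fP\oplus 0$ is isomorphic to
$P$. This gives the exact sequence.

Suppose that $(p,z)\in Q$ is killed by $t$. Then $p=0$, so $h(z)=0$, and
hence $h'(z)=0$. Thus $(0,z)$ is an element of $Q'$ which is killed by $t$,
and so $z=0$. Therefore $t$ acts injectively on $Q$.

Finally, $\theta\oplus 1_Z$ restricts to an isomorphism of $R[t]$-modules
\[
Q'/(tfP'\oplus 0)\longrightarrow Q/(tfP\oplus 0).
\]
We have $tfP\oplus 0=t(fP\oplus 0)\subseteq tQ$, and similarly for $Q'$.
Reducing this isomorphism modulo $t$ therefore gives $Q'/tQ'\cong Q/tQ$.
\end{proof}

\section{Proof of Theorem \ref{th:comp}}

We apply Lemma \ref{l:family} to the two Riedtmann sequences, using a new
variable $s$ for the first. This gives exact sequences
\begin{gather}
\label{e:first}
0\longrightarrow L[s]\longrightarrow Q_1\longrightarrow Y\longrightarrow 0,\\
\label{e:second}
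0\longrightarrow M[t]\longrightarrow Q_2\longrightarrow Z\longrightarrow 0
\end{gather}
of $R[s]$-modules and $R[t]$-modules respectively, both split over $R$. Here
$s$ acts as $\chi$ on $Y$ and injectively on $Q_1$, with $Q_1/sQ_1\cong M$,
while $t$ acts as $\psi$ on $Z$ and injectively on $Q_2$, with
$Q_2/tQ_2\cong N$.

Consider $S[t]$ as an $S[s]$-algebra by sending $s$ to $tf$. Since $tf$ is
monic of degree $b+1$, the module $S[t]$ is free over $S[s]$, with basis
$1,t,\dots,t^b$. Define $R[t]$-modules
\[
P=Q_1\otimes_{S[s]}S[t],\qquad W'=Y\otimes_{S[s]}S[t].
\]
From (\ref{e:first}) we obtain a sequence of $R[t]$-modules
\begin{equation}
\label{e:basechange}
0\longrightarrow L[t]\longrightarrow P\longrightarrow W'\longrightarrow 0 .
\end{equation}
As a sequence of $R[s]$-modules, it is the direct sum of $b+1$ copies of
(\ref{e:first}). It follows that (\ref{e:basechange}) is exact and splits
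over $R$, that $tf$ acts injectively on $P$, and that $W'\cong Y^{b+1}$ with
$tf$ acting as $\chi$ on each summand. Moreover
\[
P/tfP\cong (Q_1/sQ_1)\otimes_{S[s]}S[t]\cong M\otimes_S S[t]/(tf)
\cong M[t]/tfM[t]
\]
as $R[t]$-modules.

Being monic, $tf$ acts injectively on $M[t]$, and by hypothesis $fZ=0$. Thus
Lemma \ref{l:modify} applies to (\ref{e:second}), with $P'=M[t]$. It gives an
$R[t]$-module $Q$ containing $P$, such that $Q/P\cong Z$, the element $t$
acts injectively on $Q$, and $Q/tQ\cong N$. We now have
\[
L[t]\subseteq P\subseteq Q .
\]
Let $W=Q/L[t]$, and let $\omega$ be multiplication by $t$ on $W$. The
submodule $P/L[t]\cong W'$ has the properties (i) and (ii). In particular
$W$ is finitely generated over $R$.

It remains to show that $L[t]$ is a direct summand of $Q$ as an $R$-module,
for then Lemma \ref{l:family} gives a Riedtmann sequence from $L$ to $N$ with
auxiliary pair $(W,\omega)$. Since $fQ\subseteq P$, multiplication by $f$ is
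a map $\mu:Q\to P$. Let $\rho:P\to L[t]$ be an $R$-linear retraction for
(\ref{e:basechange}). Since $f$ is monic, every element of $L[t]$ is uniquely
of the form $fp+r$, with $p,r\in L[t]$ and $r$ of degree less than $b$. Let
$\delta:L[t]\to L[t]$ be the $R$-linear map sending $fp+r$ to $p$. For
$p\in L[t]$ we have
\[
\delta\rho\mu(p)=\delta\rho(fp)=\delta(fp)=p,
\]
so $\delta\rho\mu:Q\to L[t]$ is an $R$-linear retraction, as required.

\section{Proof of Theorem \ref{th:trans}}

Choose Riedtmann sequences from $L$ to $M$ and from $M$ to $N$ whose
auxiliary pairs $(Y,\chi)$ and $(Z,\psi)$ satisfy $\chi^a=0$ and $\psi^b=0$.
Apply Theorem \ref{th:comp} with $S=\mathbb{Z}$ and $f=t^b$. By property (ii)
we have $\omega^b(W)\subseteq W'$, and by property (i) we have
$\omega^{a(b+1)}(W')=0$. Thus $\omega^c=0$ for
\[
c=a(b+1)+b=(a+1)(b+1)-1 .
\]

\section{Proof of Corollary \ref{co:order}}

A finitely generated $R$-module is finitely generated over $S$. By the
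Cayley-Hamilton Theorem, each of its endomorphisms is therefore annihilated
by a monic polynomial in $S[t]$. Thus $\preceq$ is transitive by Theorem
\ref{th:comp}.

Now suppose that $S$ is noetherian and local, with maximal ideal
$\mathfrak{m}$. Both relations are transitive, and taking $Z=0$ shows that
they are reflexive. Since degeneration implies $\preceq$, it suffices to show
that if $M\preceq N$ and $N\preceq M$, then $M\cong N$. The argument is a
standard one, compare Guralnick \cite{Gu}.

Choose a Riedtmann sequence (\ref{e:ried}) from $M$ to $N$, and let
$\xi\in\Ext^1_R(N,Z)$ be its class. Let $X$ be an $R$-module of finite length
over $S$. The exact sequence
\[
0\to\Hom_R(N,X)\to\Hom_R(M,X)\oplus\Hom_R(Z,X)\to\Hom_R(Z,X)
\]
shows that the length of $\Hom_R(N,X)$ over $S$ is at least that of
$\Hom_R(M,X)$, with equality only if the last map is onto. Since
$N\preceq M$, equality holds. Taking $X=Z/\mathfrak{m}^nZ$, we see that $\xi$
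has image zero in $\Ext^1_R(N,Z/\mathfrak{m}^nZ)$. Hence, for every $n$, it
comes from $\Ext^1_R(N,\mathfrak{m}^nZ)$.

Let $\Omega$ be the kernel of an epimorphism from a finitely generated free
$R$-module onto $N$. Then $\Ext^1_R(N,Z)$ is a quotient of
$H=\Hom_R(\Omega,Z)$, and $\xi$ has a representative in
$\Hom_R(\Omega,\mathfrak{m}^nZ)$ for every $n$. Evaluation at a finite set of
generators of $\Omega$ embeds $H$ in some $Z^r$. By the Artin-Rees Lemma
there is a number $c$ with
\[
\Hom_R(\Omega,\mathfrak{m}^nZ)=H\cap\mathfrak{m}^nZ^r
\subseteq\mathfrak{m}^{n-c}H
\]
for all $n\ge c$. Thus $\xi\in\mathfrak{m}^n\Ext^1_R(N,Z)$ for all $n$, and
so $\xi=0$ by Krull's Intersection Theorem.

It follows that $M\oplus Z\cong N\oplus Z$. The ring $\End_R(Z)$ is finitely
generated as a module over the local ring $S$, so it is semilocal. By a
theorem of Evans \cite{E}, a module with semilocal endomorphism ring can be
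cancelled from direct sums. Therefore $M\cong N$.

\section{Proof of Theorem \ref{th:sharp}{\rm (i)}}
\label{s:order}

We use the well-known degeneration of a filtered module to its associated
graded module. Let
\[
X=F_0\supseteq F_1\supseteq\dots\supseteq F_{a+1}=0
\]
be a chain of finitely generated modules, and let
$Z=F_1\oplus\dots\oplus F_a$. Then $X\oplus Z=F_0\oplus\dots\oplus F_a$, and
the inclusions $F_i\to F_{i-1}$ give a Riedtmann sequence
\begin{equation}
\label{e:graded}
0\longrightarrow Z\longrightarrow X\oplus Z\longrightarrow
\bigoplus_{i=0}^a F_i/F_{i+1}\longrightarrow 0
\end{equation}
with $\psi^a=0$.

Let $n=(a+1)(b+1)$, and put
\[
L=k[x]/(x^n),\qquad M=\bigl(k[x]/(x^{b+1})\bigr)^{a+1},\qquad
N=\bigl(k[x]/(x)\bigr)^n .
\]
The filtration by the submodules $x^{i(b+1)}L$ shows that $L$ degenerates to
$M$ with order at most $a$, and the filtration by the $x^iM$ shows that $M$
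degenerates to $N$ with order at most $b$.

Suppose that $L$ degenerates to $N$ with order at most $c$. By Lemma
\ref{l:family} there is a $k[x,t]$-module $Q$ containing $L[t]$, with
$t^cQ\subseteq L[t]$ and $Q/tQ\cong N$. Since $xN=0$ we have
$xQ\subseteq tQ$, so
\[
x^{c+1}L[t]\subseteq x^{c+1}Q\subseteq t^{c+1}Q\subseteq tL[t].
\]
Thus $x^{c+1}L=0$, and hence $c\ge n-1$.

\section{Proof of Theorem \ref{th:sharp}{\rm (ii)}}
\label{s:fail}

For $b\ge 1$, let $A_b$ be the path algebra over $k$ of the quiver
\[
0\longrightarrow 1\longrightarrow\dots\longrightarrow b\longrightarrow u
\longleftarrow v .
\]
We identify $A_b$-modules with representations of this quiver. Define
representations $L_b$, $M_b$ and $N_b$, each with the space $k$ at every
vertex, as follows. In $L_b$ every arrow acts as the identity. In $M_b$ the
arrow $b\to u$ acts as zero and the others as the identity. In $N_b$ the
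arrow $v\to u$ acts as the identity and the others as zero.

Let $Y_b$ be the subrepresentation of $L_b$ with support $\{u,v\}$. Since
$M_b\cong (L_b/Y_b)\oplus Y_b$, the construction (\ref{e:graded}) gives a
Riedtmann sequence from $L_b$ to $M_b$ with auxiliary pair $(Y_b,0)$. For
$1\le i\le b$, let $F_i$ be the subrepresentation of $M_b$ with support
$\{i,\dots,b\}$. Then (\ref{e:graded}) gives a Riedtmann sequence from $M_b$
to $N_b$ with auxiliary module $Z_b=F_1\oplus\dots\oplus F_b$.

\begin{Lem}
\label{l:large}
If $(W,\omega)$ is the auxiliary pair of a Riedtmann sequence from $L_b$ to
$N_b$, then $\dim W_v\ge b+1$.
\end{Lem}

\begin{proof}
By Fitting's Lemma, $W$ is the direct sum of $\omega$-stable submodules $W^0$
and $W^1$, with $\omega$ nilpotent on $W^0$ and bijective on $W^1$. The
two-term complex $W\to L_b\oplus W$ has the subcomplex
$W^0\to L_b\oplus W^0$, and the quotient $W^1\to W^1$ is acyclic. We may
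therefore replace $W$ by $W^0$, and assume that $\omega^c=0$ for some $c$.

Let $\phi:W\to L_b$ be the other component of the map in the sequence. Then
\[
(\phi,\phi\omega,\dots,\phi\omega^{c-1}):W\longrightarrow L_b^{\,c}
\]
is injective. For if $w\ne 0$ and $i$ is maximal with $\omega^i(w)\ne 0$,
then $\omega^i(w)$ is killed by $\omega$, and so it is not killed by $\phi$.
It follows that every arrow $\alpha$ acts injectively on $W$. As $\alpha$
acts bijectively on $L_b$, the snake lemma gives an exact sequence
\[
0\to\Ker (N_b)_\alpha\to\Coker W_\alpha\to\Coker W_\alpha
\to\Coker (N_b)_\alpha\to 0 .
\]
The middle map is induced by $\omega$, so it is nilpotent.

Each of the $b+1$ arrows on the path from $0$ to $u$ acts as zero on $N_b$.
For these arrows $W_\alpha$ is therefore injective but not surjective, and so
$\dim W_u\ge b+1$. For the arrow $v\to u$ the middle map is both bijective
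and nilpotent, so $\Coker W_\alpha=0$. Thus $\dim W_v=\dim W_u\ge b+1$.
\end{proof}

Now let $R=\prod_{b\ge1}A_b$, and let $L$, $M$, $N$, $Y$ and $Z$ be the
products over all $b$ of the modules $L_b$, $M_b$, $N_b$, $Y_b$ and $Z_b$.
None of these five $A_b$-modules has a repeated simple summand in its top, so
each is cyclic. Hence $L$, $M$, $N$, $Y$ and $Z$ are cyclic $R$-modules.
Taking products of the Riedtmann sequences above shows that $L\preceq M$ and
$M\preceq N$.

Suppose that there is a Riedtmann sequence from $L$ to $N$ whose auxiliary
module $W$ has $r$ generators. Let $e_b\in R$ be the central idempotent
corresponding to $A_b$. Multiplying by $e_b$ gives a Riedtmann sequence from
$L_b$ to $N_b$ whose auxiliary module $e_bW$ is a quotient of $A_b^{\,r}$.
The only path ending at $v$ is the trivial one, so $\dim (e_bW)_v\le r$. For
$b\ge r$ this contradicts Lemma \ref{l:large}. Thus $L\not\preceq N$.

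\section{Remarks and examples}

\subsection{}
The module $W$ in Theorem \ref{th:comp} is an extension of $Z$ by a direct
sum of copies of $Y$. Thus Theorem \ref{th:trans} remains true if all
auxiliary modules are required to lie in a given class which is closed under
extensions. One may take, for example, the finitely presented modules over
any ring, the lattices over an order, or the maximal Cohen-Macaulay modules
over a Cohen-Macaulay local ring.

\subsection{}
The number $b+1$ of copies of $Y$ in Theorem \ref{th:comp} is also best
possible. For the two sequences over $A_b$ in Section \ref{s:fail} one can
take $f=t^b$. At the vertex $v$ the modules $Y_b$ and $Z_b$ have dimensions
$1$ and $0$, whereas by Lemma \ref{l:large} the auxiliary module of any
Riedtmann sequence from $L_b$ to $N_b$ has dimension at least $b+1$ there.

\subsection{}
By induction, a chain of degenerations of orders at most $a_1,\dots,a_r$ can
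be replaced by one degeneration of order at most
$(a_1+1)\cdots(a_r+1)-1$. In particular, suppose that $N$ is obtained from
$M$ in $r$ steps, each of which replaces the middle term of a short exact
sequence of finitely generated modules by the direct sum of the end terms.
Then $M$ degenerates to $N$ with order at most $2^r-1$. The argument of
Section \ref{s:order} shows that this is attained for $M=k[x]/(x^{2^r})$ and
$N$ semisimple.

\subsection{}
Over a commutative ring which is not local, $\preceq$ need not be
antisymmetric. If $M$ is a non-free module with $M\oplus R^m\cong R^{n+m}$,
then split sequences show that $M\preceq R^n$ and $R^n\preceq M$.

\subsection{}
If the auxiliary module of a Riedtmann sequence has finite length, then the
first paragraph of the proof of Lemma \ref{l:large} allows one to assume that
its endomorphism is nilpotent. Theorem \ref{th:comp} thus contains the
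transitivity theorem of \cite{Z1}. The ring in Theorem \ref{th:sharp}(ii) is
not noetherian. For a noetherian ring which is not finite over its centre,
degeneration is transitive by Theorem \ref{th:trans}, but we do not know
whether the same holds for the weaker relation $\preceq$.

\end{document}
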